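\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\begin{document}

\title[Affine varieties with prescribed Hilbert function]
{Affine varieties with reductive group action and prescribed
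Hilbert function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a connected reductive group. By a theorem of Alexeev and
Brion, a multiplicity-free $G$-module is the coordinate ring of only
finitely many affine $G$-varieties. We prove a finiteness theorem for
all $G$-modules with finite multiplicities: an affine $G$-variety
with rational singularities is determined, up to finitely many
possibilities, by that module and by its singularity transversal to
the closed orbit. In particular, only finitely many nonsingular
affine $G$-varieties have a given multiplicity-finite representation
as their coordinate ring. Examples show that the singularity cannot
be left free, that the theorem fails for normal crossings, and that
the number of varieties is not bounded in terms of $G$.
\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

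The first invariant of an affine variety $X$ with an action of a
connected reductive group $G$ is the representation of $G$ in the
coordinate ring $k[X]$. If all invariant functions are constant, then
every simple module occurs with finite multiplicity, and these
multiplicities form the Hilbert function of $X$. This paper is
concerned with the extent to which the Hilbert function determines
$X$.

The answer is known when all multiplicities are $0$ or $1$. Alexeev
and Brion showed that such a function belongs to only finitely many
varieties \cite[Corollary 3.4]{AB05}; another proof was given by
Avdeev and Cupit-Foutou \cite{ACF18}. At most one of these varieties
is nonsingular, by Losev's solution of the Knop conjecture
\cite{Lo09}. For higher multiplicities, two finiteness results are
available. One holds for nonsingular varieties, but it prescribes the
whole algebra of invariants of a maximal unipotent subgroup, rather
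than the dimensions of its weight spaces \cite[Corollary 2.9]{AB05}.
The other holds for homogeneous spaces $G/H$. Here the Hilbert
function is the dimension datum of the reductive subgroup $H$,
studied by Larsen and Pink \cite{LP90}, and An, Yu and Yu proved that
it determines $H$ up to finitely many conjugacy classes \cite{AYY13}.

We show that \emph{every} Hilbert function belongs to only finitely
many nonsingular affine $G$-varieties (Corollary \ref{smooth}). This
contains both of the latter results. For singular varieties, some
condition is necessary as soon as the multiplicities grow: the cones
over nonsingular cubic surfaces all have the same Hilbert function.
Our main result, Theorem \ref{main}, says that for varieties with
rational singularities, the singularity itself is the only source of
infinite families. Specifically, a set of such varieties with a common
Hilbert function consists of finitely many isomorphism classes if and
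only if finitely many singularities occur transversally to their
closed orbits.

By the slice theorem, we have to consider a sequence of varieties
$G\times^{H_i}Z$, where $Z$ is fixed, while the subgroup $H_i$ and its
action on $Z$ vary. As in the work of Larsen \cite{La02} and Yu
\cite{Yu13} on dimension data, we may assume that the $H_i$ converge.
But the multiplicities no longer pass to the limit. For example, if a
torus acts on two variables with weights $(1,0)$ and $(-i,1)$, then
the weight $(0,1)$ occurs for all $i$, in a degree that tends to
infinity. Further, the Hilbert function only records a sum over the
Weyl group of alternating sums of such multiplicities, and the large
weights could a priori cancel out.

So we look for the large weights in the singularities of the character
of $k[X]$, near the identity element. Using diophantine approximation,
we show that unbounded weights give rise to elements close to the
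identity which rotate certain coordinates through small angles, all
of the same sign. A vanishing theorem for rational singularities then
implies that the contribution of such an element cannot cancel,
whereas a fixed Hilbert function leaves no room for it. These elements
play the role of closed geodesics in the trace formula of \cite{DG75}.

In the multiplicity-free case, our result does not supersede
\cite{AB05}, where no condition on singularities is needed. In
general, the rationality assumption cannot simply be dropped: we
construct infinitely many $\SL(5)$-varieties with the same Hilbert
function and the same normal crossing singularity. We do not know
whether normality suffices. Our proof gives no bound for the number of
nonsingular varieties, and we show that no bound depending only on $G$
exists.

\section{Hilbert functions}

\subsection{Notation and preliminaries}
\label{subsec: notation}

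The ground field $k$ is algebraically closed of characteristic zero.
Varieties are reduced and irreducible, and rational singularities are
normal by definition. We fix a connected reductive group $G$ with
maximal torus $T$, weight lattice $\Lambda$ and Weyl group $W$. Other
reductive groups need not be connected. The simple $G$-module with
highest weight $\lambda$ is denoted $V(\lambda)$.

An affine $G$-variety $X$ is \emph{multiplicity-finite} if all numbers
$$
h(\lambda)=\dim\Hom^G(V(\lambda),k[X])
$$
are finite; equivalently, $k[X]^G=k$. Then $h$ is the \emph{Hilbert
function} of $X$. By Luna's slice theorem \cite{Lu73}, we have
$$
X\simeq G\times^H Z,
$$
where $H\subseteq G$ is reductive, and $Z$ is an affine $H$-scheme
whose unique closed orbit is a fixed point $z$. We call the completed
local ring $\widehat{\cO}_{Z,z}$ the \emph{transversal singularity} of
$X$. It is regarded as a $k$-algebra, without any group action. Note
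that $Z$ is connected. Since the map $G\times Z\to X$ is smooth, $Z$
is a variety with rational singularities whenever $X$ is.

A function $a$ on an abelian group $\Xi$ is identified with the formal
series $\sum a(\kappa)e^{\kappa}$, so that it may be multiplied by
elements of the group ring. We put $\Xi_{\bR}=\Xi\otimes\bR$. An
element of $\Xi$ and its image in $\Xi_{\bR}$ are denoted by the same
letter, even if $\Xi$ has torsion.

\subsection{Graded algebras}

By a \emph{graded domain} we mean a finitely generated domain $A$,
graded by a finitely generated abelian group, with finite-dimensional
components. Its Hilbert function is $a(\kappa)=\dim A_{\kappa}$, and
its weights are those $\kappa$ with $a(\kappa)\ne0$. Let $\Xi$ be the
group, and $C\subseteq\Xi_{\bR}$ the cone, generated by the weights.
Put $c=\dim A-\rk\Xi$. We first recall some standard facts.

\begin{lemma}\label{vol}
(i) We have $a(\kappa)=O(1+|\kappa|^c)$. There is a positive
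continuous function $v$ on the interior of $C$, homogeneous of degree
$c$, such that $a(\kappa)=v(\kappa)+o(|\kappa|^c)$ uniformly on cones
over compact subsets of that interior. Moreover,
$v(\kappa+\kappa')\ge v(\kappa)$ for all $\kappa'\in C$.

\noindent
(ii) If $C$ contains no line, then there is an integer $d\ge1$,
annihilating the torsion of $\Xi$, with the following property. For
any $\kappa\in\Xi$ lying in $C$, the element $d\kappa$ is a weight,
and $a(jd\kappa)$ is a polynomial of degree at most $c$ in the integer
$j\ge1$.
\end{lemma}

\begin{proof}
Since $A$ is a domain, we have
\begin{equation}\label{mono}
a(\kappa+\kappa')\ge a(\kappa)\quad\text{for any weight }\kappa'.
\end{equation}
The elements of $\Xi$ lying in $C$ form a finitely generated module
over the monoid of weights. So a fixed multiple of each of them is a
weight, and so is a fixed translate.

(i) If $\kappa\in\Xi$ yields a nonzero interior point of $C$, then
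$\bigoplus_{j\ge0}A_{j\kappa}$ is a finitely generated domain of
dimension $c+1$, nonzero in all large degrees. Thus, $a(j\kappa)/j^c$
has a positive limit $v(\kappa)$. By (\ref{mono}), $v$ is monotone.
Being homogeneous as well, it extends continuously to the interior of
$C$. Both estimates follow by using (\ref{mono}) to compare $a$ with
its values on rational interior rays.

(ii) Passing to a Veronese subalgebra, we may assume that $\Xi$ is a
lattice. By the syzygy theorem, $a$ is then a finite linear
combination of translates of a vector partition function. Hence $a$
is quasi-polynomial on each cell of some finite arrangement of
rational affine hyperplanes, see \cite{St95}. If $d$ is sufficiently
divisible, then for any $\kappa$, all the $jd\kappa$ lie in one cell
and in the lattice of periods. The bound on the degree follows from
(i).
\end{proof}

By (i), for any continuous function $\psi$ with compact support, the
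sums $\tau^{\dim A}\sum a(\kappa)\psi(\tau\kappa)$ converge as
$\tau\to0^+$ to $\int_C v\psi$, for a suitable Lebesgue measure. This
applies to the horospherical contraction of $k[X]$, a
$\Lambda$-graded domain of dimension $\dim X$, see \cite{Po86}. Thus,
\begin{equation}\label{dim}
\sum_{|\lambda|\le R}h(\lambda)\dim V(\lambda)\asymp R^{\dim X}
\qquad(R\to\infty).
\end{equation}
In particular, $h$ has polynomial growth and determines $\dim X$.

Next let $u_1,\ldots,u_s$ be nonzero homogeneous generators of $A$,
with weights $\kappa_1,\ldots,\kappa_s$. The second part of the
following lemma is the only place where rationality of singularities
is needed. It rests on a vanishing theorem familiar from the theory of
quantization, compare \cite{Te00}.

\begin{lemma}\label{kos}
(i) For any $J\subseteq\{1,\ldots,s\}$, the series
$a\prod_{j\in J}(1-e^{\kappa_j})$ is supported in finitely many
translates of the monoid generated by the $\kappa_j$, $j\notin J$.

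\noindent
(ii) Assume that $\Spec(A)$ has rational singularities. Given a
homomorphism $\deg:\Xi\to\bZ$, put
$$
D=\prod_{\deg\kappa_j>0}(1-e^{\kappa_j})
\prod_{\deg\kappa_j<0}(1-e^{-\kappa_j}).
$$
Then $Da$ has no term of negative degree. Its part of degree $0$
vanishes if some $\kappa_j$ has negative degree. Otherwise, that part
is the Hilbert function of the subalgebra generated by the $u_j$ of
degree $0$.
\end{lemma}

\begin{proof}
(i) This series is the Euler characteristic of the Koszul complex of
$(u_j)_{j\in J}$. The homology of that complex is a finitely generated
module over $A/(u_j)_{j\in J}$.

(ii) Let $J$ be the set of those $j$ with $\deg\kappa_j<0$. The
assertion is clear if $J$ is empty, so we assume that it is not. We
claim that the \v Cech complex
$$
\mathcal C:\quad 0\to A\to\bigoplus_{j\in J}A[u_j^{-1}]\to\cdots
$$
is exact in all degrees $\le0$. Let $z$ be a variable of degree $1$.
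Then $A[z]_0\simeq A_{\le0}$, and we have a projective morphism
$$
Y'=\Proj\bigoplus_{n\ge0}A[z]_{-n}\longrightarrow Y=\Spec(A_{\le0}).
$$
The variety $Y'$ is covered by the spectra of the
$A[u_j^{-1}]_{\le0}$, $j\in J$. These algebras are contained in
$A_{\le0}[u_j^{-1}]$, so the morphism is birational. By Boutot's
theorem \cite{Bo87}, both $Y$ and $Y'$ have rational singularities.
Hence $H^0(Y',\cO_{Y'})=A_{\le0}$, and the higher cohomology vanishes.
This is our claim.

Now let $\mathcal K$ be the tensor product of the complexes
$A\to A\epsilon_j$, $1\mapsto u_j\epsilon_j$, where $j\in J$ and
$\epsilon_j$ has weight $-\kappa_j$. It becomes exact after inverting
any of these $u_j$, and hence is quasi-isomorphic to
$\mathcal K\otimes_A\mathcal C$. The latter is filtered by copies of
$\mathcal C$, with degrees raised by non-negative integers. Thus,
$\mathcal K$ is exact in degrees $\le0$. So its Euler characteristic
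$a\prod_{j\in J}(1-e^{-\kappa_j})$ has only terms of positive degree,
and the same holds for $Da$.
\end{proof}

\subsection{Negligible functions}

From here to the end of Section \ref{sec: slice}, we take $k=\bC$.
Choose a maximal compact subgroup $K\subset G$ with maximal torus
$T\cap K$, and an invariant scalar product on its Lie algebra. We
identify $\Lambda_{\bR}$ with the Lie algebra of $T\cap K$, in such a
way that $\lambda(\exp y)=e^{2\pi\sqrt{-1}(\lambda,y)}$.

Given a function $F$ on $\Lambda$, an element $t\in T\cap K$, a smooth
function $\varphi$ on $\Lambda_{\bR}$ with compact support, and
$0<\tau\le1$, we put
$$
\langle F,\varphi\rangle_{t,\tau}=
\sum_{\lambda\in\Lambda}F(\lambda)\,\lambda(t)\,\varphi(\tau\lambda).
$$

\begin{definition}
Let $y\in\Lambda_{\bR}$. A function $F$ of polynomial growth is
\emph{negligible at $(t,y)$}, if $y$ has a neighborhood such that
$\langle F,\varphi\rangle_{t,\tau}=O(\tau^N)$ for all $N$, and for all
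$\varphi$ supported in that neighborhood.
\end{definition}

This condition is unchanged when $y$ is multiplied by a positive
number. It holds if the support of $F$ lies within a bounded distance
of a closed cone which does not contain $y$.

\begin{lemma}\label{neg}
Let $F$ have polynomial growth, and let $P\in\bC[\Lambda]$.

\noindent
(i) If $F$ is negligible at $(t,y)$, then so is $PF$. The converse
holds if $P(t)\ne0$.

\noindent
(ii) If $PF=0$ and $P(t)\ne0$, then
$\langle F,\varphi\rangle_{t,\tau}=O(\tau^N)$ for all $\varphi$ and
$N$. This holds uniformly for those $F$ satisfying a given polynomial
bound.

\noindent
(iii) The Hilbert function of a $\Lambda$-graded domain is negligible
at $(\exp y,y)$ for all sufficiently small $y\ne0$.
\end{lemma}

\begin{proof}
Multiplying $F$ by $e^{\nu}$ amounts to replacing $\varphi(x)$ with
$\nu(t)\varphi(x+\tau\nu)$. So the first assertion of (i) follows from
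Taylor's formula. For the same reason, multiplication by
$e^{\nu}-\nu(t)$ acts on $\varphi$ as a finite difference with step
$\tau\nu$. These elements generate the maximal ideal $\fm_t$ of $t$ in
$\bC[\Lambda]$. Thus, any $P_1\in\fm_t^N$ satisfies
$\langle P_1F,\varphi\rangle_{t,\tau}=O(\tau^{N-N_0})$, where $N_0$ is
independent of $N$, and the estimate involves $F$ only through a
polynomial bound. If $P(t)\ne0$, then for any $N$ we may write
$1=P_1+P_2P$ with $P_1\in\fm_t^N$. This implies (ii) and the rest of
(i).

(iii) Let $\kappa_j$ be the weights of the generators, and assume that
$|(\kappa_j,y)|<1$ for all $j$. Let $P$ be the product of those
$1-e^{\kappa_j}$ such that $(\kappa_j,y)\ne0$. Then $P(\exp y)\ne0$.
By Lemma \ref{kos} (i), $Pa$ is supported within a bounded distance of
the hyperplane orthogonal to $y$. Now apply (i).
\end{proof}

\subsection{A positivity property}
\label{subsec: positivity}

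Let $L\subseteq G$ be the complexification of a closed connected
subgroup of $K$, with a maximal torus $T_L\subseteq T$. Denote by
$\Lambda_L$ its weight lattice, by $\Phi_L^+$ a set of positive roots,
and by $V_L(\lambda)$ its simple modules. Then $\Lambda_{L,\bR}$ is a
subspace of $\Lambda_{\bR}$, and the restriction map
$\Lambda\to\Lambda_L$ is the orthogonal projection. Functions on
$\Lambda_L$ will also be regarded as functions on $\Lambda$, by
composing with that map.

For $y\in\Lambda_{L,\bR}$, let $\Phi_y^+$ be the set of those
$\beta\in\Phi_L^+$ orthogonal to $y$, let $\rho_y$ be their half-sum,
and put
$$
P_y=\prod_{\beta\in\Phi_y^+}(1-e^{\beta}),\qquad
\Delta_y(\lambda)=\prod_{\beta\in\Phi_y^+}(\beta,\lambda+\rho_y).
$$
On dominant weights, we have $\Delta_y(\lambda)\ge\Delta_y(0)>0$.

A \emph{bump at $y$ of radius $r$} is a function
$\varphi(x)=g(|x-y|^2)$ on $\Lambda_{\bR}$, where $g$ is smooth,
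vanishes on $[r^2,\infty)$, and satisfies $(-1)^jg^{(j)}>0$ on
$(-\infty,r^2)$ for $0\le j\le\dim G$. Such functions exist for all
$r>0$, by repeated integration.

\begin{lemma}\label{pos}
Let $\varphi$ be a bump at $y\in\Lambda_{L,\bR}$. There exist $N$,
$R>0$, and a continuous function $\psi\ge0$ on $\Lambda_{L,\bR}$ with
compact support, such that $\psi(y)>0$ and
$$
\langle P_y\,b,\varphi\rangle_{1,\tau}=\tau^N
\sum_{\lambda\in\Lambda_L,\ |\lambda|\le R/\tau}
b(\lambda)\,\Delta_y(\lambda)\,\bigl(\psi(\tau\lambda)+O(\tau)\bigr)
$$
for any function $b$ supported on the dominant weights of $L$. The
term $O(\tau)$ is independent of $b$ and uniform in $\lambda$.

If $b$ is, in addition, the Hilbert function of a graded domain whose
weight cone contains $y$, then this expression is asymptotic to a
positive multiple of a power of $\tau$.
\end{lemma}

\begin{proof}
Let $l=\dim T-\dim T_L$. By the Poisson summation formula, the sum of
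the $\varphi(\tau\nu)$ over all $\nu\in\Lambda$ restricting to a given
$\lambda\in\Lambda_L$ equals $\tau^{-l}\bar\varphi(\tau\lambda)$, up
to an error which is uniformly $O(\tau^{N'})$ for all $N'$. Here
$\bar\varphi$ is obtained by integrating $\varphi$ along the
orthogonal complement of $\Lambda_{L,\bR}$. So
$\bar\varphi(x)=\bar g(|x-y|^2)$, where $\bar g$ has the same
properties as $g$.

Let $W_y$ be the Weyl group of $\Phi_y^+$. Put $m=|\Phi_y^+|$,
$\varpi(x)=\prod_{\beta\in\Phi_y^+}(\beta,x)$, and
$$
J(x,z)=\sum_{w\in W_y}\sgn(w)\,\bar\varphi(x-wz).
$$
Since $P_y=\sum_{w}\sgn(w)e^{\rho_y-w\rho_y}$, the coefficient of
$b(\lambda)$ in $\langle P_yb,\varphi\rangle_{1,\tau}$ is
$\tau^{-l}J(\tau(\lambda+\rho_y),\tau\rho_y)$, up to an error as
above. That coefficient is zero if $\tau|\lambda|$ is large.

As $\bar\varphi$ is $W_y$-invariant, $J$ is alternating in each
variable. Hence $J(x,z)=\varpi(x)\varpi(z)\psi_1(x,z)$ for a smooth
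function $\psi_1$. By the Weyl denominator formula, the term of degree
$m$ in the Taylor expansion of $J$ with respect to $z$ is a positive
multiple of $\varpi(z)\,\varpi(-\partial)\bar\varphi(x)$. Further,
$$
\varpi(-\partial)\bar\varphi(x)=
(-2)^m\,\bar g^{(m)}(|x-y|^2)\,\varpi(x).
$$
Indeed, $\varpi(x-y)=\varpi(x)$, and the coefficients of the lower
derivatives of $\bar g$ are alternating polynomials of degree less
than $m$, hence zero. So $\psi_1(x,0)$ is a positive multiple of
$(-1)^m\bar g^{(m)}(|x-y|^2)$. This yields the formula, with
$N=2m-l$.

For the last assertion, restrict $\Delta_y$ to the span of the weight
cone. Its leading form is positive on the relative interior of that
cone, and we conclude by Lemma \ref{vol} (i).
\end{proof}

\section{Varieties with a fixed slice}
\label{sec: slice}

Let $Z$ be an affine variety with rational singularities, and let
$\Gamma$ be a reductive group acting faithfully on $Z$, with a fixed
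point. A reductive subgroup $H\subseteq G$ and a homomorphism
$\phi:H\to\Gamma$ define an affine $G$-variety $G\times^HZ$. Up to
isomorphism, this variety only depends on the conjugacy class of the
graph of $\phi$ in $G\times\Gamma$.

\begin{theorem}\label{graph}
Only finitely many conjugacy classes of such graphs yield a
multiplicity-finite variety with a given Hilbert function $h$.
\end{theorem}

The proof occupies this section. We consider a sequence of
homomorphisms $\phi_i:H_i\to\Gamma$ such that all
$X_i=G\times^{H_i}Z$ have Hilbert function $h$. We have to find a
subsequence with conjugate graphs. So we will pass to subsequences,
and renumber them, whenever convenient.

\subsection{The limit group}
\label{subsec: limit}

Choose a maximal compact subgroup $K_{\Gamma}\subseteq\Gamma$. We may
assume that the graph of $\phi_i$ is the complexification of a closed
subgroup $\widetilde K_i\subseteq K\times K_{\Gamma}$. The following
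is essentially the compactness theorem of \cite{Yu13}.

\begin{lemma}\label{lim}
After conjugation and passage to a subsequence, the $\widetilde K_i$
converge in the Hausdorff metric to a closed subgroup $\widetilde K$,
they meet all its connected components, and
$[\widetilde K^0,\widetilde K^0]\subseteq\widetilde K_i
\subseteq\widetilde K$.
\end{lemma}

\begin{proof}
The space of closed subgroups is compact, so we may assume
convergence. By \cite{MZ42}, $\widetilde K_i$ is conjugate into
$\widetilde K$ by an element tending to the identity. After this
conjugation, the images of $\widetilde K_i\cap\widetilde K^0$ in the
adjoint group of $\widetilde K^0$ converge to that whole group. But
the proper closed subgroups of a compact semisimple group are
conjugate into finitely many of them \cite[Theorem 1.3]{La02}. So
these images are the whole group for large $i$, and we conclude by
taking commutators.
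\end{proof}

Let $H\subseteq G$ be the complexification of the first projection of
$\widetilde K$. Put $L=H^0$ and $L'=[L,L]$. After conjugation, we may
use the notation of \ref{subsec: positivity} for $L$. Put
$L_i=H_i\cap L$ and $T_i=H_i\cap T_L$. By Lemma \ref{lim},
$$
L'\subseteq L_i=T_iL',\qquad H_i/L_i=H/L,
$$
and the restriction of $\phi_i$ to $L'$ is independent of $i$.

The preimage of $T_L$ in $\widetilde K$ is the limit of its preimages
in the $\widetilde K_i$. Indeed, an element of $L_i\cap K$ close to
$T_L$ is moved into $T_i$ by an element of $L'\cap K$ close to the
identity. Hence that preimage is commutative. The complexification of
its second projection is a diagonalizable group $S\subseteq\Gamma$
containing all the $\phi_i(T_i)$. It normalizes the image of the
maximal unipotent subgroup $U_L\subseteq L'$ defined by $\Phi_L^+$.
Thus, the algebra
$$
A=k[Z]^{U_L}
$$
is graded by the characters of $S$. It is a finitely generated domain
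with rational singularities, by \cite[Theorem 6]{Po86}. Let $\Xi$ be
the group generated by its weights. Each $\kappa\in\Xi$ defines a
character of $T_i$ via $\phi_i$, and we put
$$
M_i=\{(\lambda,\kappa)\in\Lambda_L\times\Xi~\vert~
\lambda=\kappa\text{ on }T_i\}.
$$
The projection $M_i\to\Xi$ is surjective. For a function $b$ on $\Xi$,
we define a function $\iota_i b$ on $\Lambda_L$ by
$$
(\iota_ib)(\lambda)=\sum_{\kappa,\ (\lambda,\kappa)\in M_i}b(\kappa),
$$
provided that these sums are finite.

Let $a$ be the Hilbert function of $A$, and put $m_i=\iota_ia$. Then
$m_i(\lambda)$ is the dimension of the weight space of $T_i$ in $A$,
of weight $\lambda$. It vanishes unless $\lambda$ is dominant, in
which case
$$
m_i(\lambda)=\dim\Hom^{L_i}(V_L(\lambda),k[Z]).
$$
This is finite, since the domain $k[Z]^{L_i}$ is integral over
$k[Z]^{H_i}=k$. So $A$ is a graded domain, and $A_0=k$. Moreover,
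$m_i$ is the Hilbert function of the graded domain
$(k[T_L]\otimes A)^{T_i}$. When regarded as a function on $\Lambda$,
it is the Hilbert function of $(k[T]\otimes A)^{T_i}$.

The weight cone $C$ of $A$ contains no line. Otherwise, $A$ would
contain a homogeneous unit of nonzero weight, whereas $S$ fixes a
point of $Z$. We may thus use the notation $c$, $v$, $d$, $u_j$,
$\kappa_j$ of Lemmas \ref{vol} and \ref{kos}. None of these depends
on $i$. Our aim is to show that the groups $M_i$ are constant along a
subsequence.

\subsection{Reduction to the maximal torus}

We define $W$-invariant functions on $\Lambda$ by
$$
F_i=\sum_{w\in W}w(P_0\,m_i),\qquad
P_0=\prod_{\beta\in\Phi_L^+}(1-e^{\beta}).
$$
These are infinite analogs of the characters attached to dimension
data in \cite{LP90} and \cite{Yu18}.

\begin{lemma}\label{tor}
(i) The functions $m_i$, and hence the $F_i$, satisfy a polynomial
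bound independent of $i$.

\noindent
(ii) There exists $Q\in\bZ[\Lambda]$ such that $Q(1)\ne0$ and $QF_i$
is independent of $i$.
\end{lemma}

\begin{proof}
Choose a finite-dimensional $G$-module $E$ which contains the regular
representation of $H/L$ as an $H$-submodule, and which contains
$V_L(\omega)$ for all $\omega$ in a finite set of generators of the
monoid of dominant weights of $L$.

(i) A dominant weight $\lambda$ is a sum of $O(|\lambda|)$ generators.
So $V_L(\lambda)$ occurs in a simple submodule $V(\nu)$ of a tensor
power of $E$, where $|\nu|=O(|\lambda|)$. By Frobenius reciprocity,
$$
m_i(\lambda)\le\dim\Hom^{L_i}(V(\nu),k[Z])
\le\dim\Hom^G(V(\nu)\otimes E,k[X_i]).
$$
Now apply (\ref{dim}).

(ii) For any virtual $G$-module $V$, the Weyl character formula for
$L$ yields
\begin{equation}\label{weyl}
\sum_{\lambda\in\Lambda}F_i(\lambda)\dim V_{\lambda}
=|W|\,\dim\Hom^{L_i}(V,k[Z]).
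\end{equation}
Let $N=|H/L|$ and $\chi(g)=\det_E(1+g+\cdots+g^{N-1})$. This is a
virtual character of $G$, and $\chi(1)\ne0$. It vanishes on $H-L$,
since any element of that set has an eigenvalue in $E$ which is a
non-trivial $N$-th root of unity. So, if the character of $V$ is a
multiple of $\chi$, then
$$
\dim\Hom^{L_i}(V,k[Z])=N\dim\Hom^{H_i}(V,k[Z])
=N\dim\Hom^G(V,k[X_i]),
$$
which is independent of $i$. Put $Q(t)=\chi(t^{-1})$. By (\ref{weyl}),
the $W$-invariant functions $QF_i$ have the same pairing with every
character of $G$. Hence they are equal.
\end{proof}

\subsection{Positive pairs}

\begin{definition}\label{pair}
A \emph{positive pair} for $X_i$ consists of a nonzero
$y\in\Lambda_{L,\bR}$ and a linear form $\varepsilon$ on $\Xi_{\bR}$,
non-negative on $C$, such that:

\noindent
(a) $\varepsilon(\kappa)-(\lambda,y)\in\bZ$ for all
$(\lambda,\kappa)\in M_i$;

\noindent
(b) $(y,\kappa)\in M_{i,\bR}$ for some $\kappa\in C$ with
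$\varepsilon(\kappa)=0$.
\end{definition}

Condition (a) means that $\exp y$ lies in $T_i$ and acts on each
$A_{\kappa}$ by $e^{2\pi\sqrt{-1}\,\varepsilon(\kappa)}$. Condition
(b) implies that $y$ is dominant for $L$. Any positive integral
multiple of a positive pair is a positive pair.

\begin{proposition}\label{gap}
No subsequence of $(X_i)$ admits positive pairs $(y_i,\varepsilon_i)$
tending to $0$.
\end{proposition}

\begin{proof}
Assume that such pairs exist, and put $t_i=\exp y_i$. We are free to
multiply all pairs by a fixed positive integer. The argument has four
steps.

\medskip\noindent
\emph{Step 1.} We discard some terms of $F_i$.

For each $w\in W$, we may assume that the order of $w^{-1}t_i$ in
$T/T_i$ is constant or tends to infinity (infinite order being
allowed in the second case). Taking a multiple, we may assume that it
equals $1$ in the first case. Then $w^{-1}y_i\in\Lambda_{L,\bR}$, as
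$y_i$ is small. Let $W_0$ be the set of those $w$ of the first kind
such that $w^{-1}y_i$ is dominant for $L$. We may assume that $W_0$ is
independent of $i$; it contains $1$. Put
$$
F_i^0=\sum_{w\in W_0}w(P_0m_i).
$$
We claim that for any fixed integer $l\ge1$, the function $F_i^0$ is
negligible at $(t_i^l,y_i)$ for all large $i$.

This holds for the fixed function $F_1$, by Lemma \ref{neg} (i) and
(iii). Since $QF_i=QF_1$ and $Q(t_i^l)\ne0$, it holds for $F_i$. It
remains to consider a term $w(P_0m_i)$ with $w\notin W_0$. If $w$ is
of the second kind, then for large $i$ there exists $\nu\in\Lambda$
which is trivial on $T_i$ but not at $w^{-1}t_i^l$. Our term is
annihilated by $1-e^{w\nu}$, so Lemma \ref{neg} (ii) applies.
Otherwise, $w^{-1}y_i$ lies outside the closed cone of those vectors
having a dominant projection to $\Lambda_{L,\bR}$, and that cone
supports $m_i$. This proves the claim.

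\medskip\noindent
\emph{Step 2.} We construct a grading.

Consider the group $\bigoplus_{w\in W_0}(\Lambda_L\oplus\Xi)$, and
write $\lambda^w$, $\kappa^w$ for the elements of the summand indexed
by $w$. Evaluating these at $w^{-1}t_i\in T_i$ defines a character
$\chi_i$ of that group. By a diagonal argument, we may assume that
each element lies either in the kernel of $\chi_i$ for all large $i$,
or outside that kernel for all large $i$. Let $\Omega$ be the quotient
by the subgroup of elements of the first type. After multiplying our
pairs by the order of the torsion subgroup, $\Omega$ is a lattice. For
large $i$, the character $\chi_i$ factors through $\Omega$ and is
injective on any prescribed finite subset.

Consider the elements $\beta^w$ ($\beta\in\Phi_L^+$, $w\in W_0$) and
$\kappa_j^1$. On each of them, $\chi_i$ takes the value
$e^{2\pi\sqrt{-1}\,\theta_i}$, where $\theta_i=(\beta,w^{-1}y_i)$,
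resp.\ $\theta_i=\varepsilon_i(\kappa_j)$. These numbers are
non-negative and tend to $0$. So such an element vanishes in $\Omega$
if and only if $\theta_i=0$ for large $i$, and no nonempty sum of the
nonzero ones vanishes, even with repetitions. Hence there exists a
homomorphism
$$
\deg:\Omega\to\bZ
$$
which is positive on all nonzero $\beta^w$ and $\kappa_j^1$. Choosing
it generically, we may also assume that it is nonzero on all nonzero
$\kappa_j^w$.

\medskip\noindent
\emph{Step 3.} We extract the part of degree $0$.

For $w\in W_0$, let $D_w\in\bZ[\Xi]$ be the product associated in
Lemma \ref{kos} (ii) with the homomorphism
$\kappa\mapsto\deg\kappa^w$. Choose $\gamma_{ij}\in\Lambda$ which
agrees with $\kappa_j$ on $T_i$. Let $D_{w,i}\in\bZ[\Lambda]$ be the
same product, with each $\kappa_j$ replaced by $w\gamma_{ij}$. Then
\begin{equation}\label{prod}
\Bigl(\prod_{w\in W_0}D_{w,i}\Bigr)F_i^0=
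\sum_{w\in W_0}\Bigl(\prod_{w'\ne w}D_{w',i}\Bigr)\,
w\bigl(P_0\,\iota_i(D_wa)\bigr).
\end{equation}
Expand the right-hand side by choosing a term in each factor of the
$D_{w'}$ and of $P_0$, and a term in $D_wa$. Label each resulting
summand by the sum in $\Omega$ of the corresponding elements
$\pm\kappa_j^{w'}$, $\beta^w$ and $\kappa^w$. By Lemma \ref{kos} (i),
the labels form a finite set $\Omega_0$, which is independent of $i$.
So (\ref{prod}) equals $\sum_{\omega\in\Omega_0}\Psi_{\omega}$, where
$\Psi_{\omega}$ collects the summands with label $\omega$. Each
$\Psi_{\omega}$ has polynomial growth, and every $\lambda$ in its
support satisfies $\lambda(t_i)=\chi_i(\omega)$.

Now fix a large $i$, and write $t=t_i$, $y=y_i$. By Step 1 and Lemma
\ref{neg} (i), the function (\ref{prod}) is negligible at $(t^l,y)$
for $l=1,\ldots,|\Omega_0|$. Its pairing with $\varphi$ at $t^l$ is
$$
\sum_{\omega\in\Omega_0}\chi_i(\omega)^l\,
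\langle\Psi_{\omega},\varphi\rangle_{1,\tau},
$$
and the $\chi_i(\omega)$ are distinct. Inverting a Vandermonde matrix,
we see that every $\Psi_{\omega}$ is negligible at $(1,y)$. The same
holds for the sum $\Psi$ of those $\Psi_{\omega}$ with
$\deg\omega=0$.

No factor on the right-hand side of (\ref{prod}) has a term of
negative degree: this follows from Step 2 for $P_0$, and from Lemma
\ref{kos} (ii) for $D_wa$. The part of degree $0$ of each $D_{w'}$ is
$1$, and that of $P_0$ is $P_{w^{-1}y}$. Using Lemma \ref{kos} (ii)
again, we obtain
\begin{equation}\label{zero}
\Psi=\sum_{w\in W_1}w\bigl(P_{w^{-1}y}\ \iota_ia_w\bigr).
\end{equation}
Here $W_1$ consists of those $w\in W_0$ such that no $\kappa_j^w$ has
negative degree, and $a_w$ is the Hilbert function of the subalgebra
$A(w)\subseteq A$ generated by those $u_j$ with $\kappa_j^w=0$ in
$\Omega$.

\medskip\noindent
\emph{Step 4.} We show that $\Psi$ is not negligible at $(1,y)$.

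Each $\iota_ia_w$ is the Hilbert function of the graded domain
$(k[T_L]\otimes A(w))^{T_i}$, whose weights are dominant. Let
$\varphi$ be a bump at $y$ of small radius. If the weight cone of that
domain does not contain $w^{-1}y$, then the corresponding term of
(\ref{zero}) contributes $0$ to
$\langle\Psi,\varphi\rangle_{1,\tau}$ for small $\tau$. Otherwise, by
Lemma \ref{pos}, its contribution is asymptotic to a positive multiple
of a power of $\tau$.

The second case does occur. Indeed, $1\in W_1$ by Step 2, and $A(1)$
is generated by those $u_j$ with $\varepsilon_i(\kappa_j)=0$. So the
weight cone for $w=1$ contains $y$, by Definition \ref{pair} (b).
Thus, $\langle\Psi,\varphi\rangle_{1,\tau}$ is bounded below by a
power of $\tau$ as $\tau\to0$, contradicting Step 3.
\end{proof}

\subsection{Boundedness of the lattices}

Let $\overline M_i\subseteq\Lambda_L\times\overline\Xi$ and
$\overline\Xi$ be the quotients of $M_i$ and $\Xi$ by their torsion
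subgroups. We may assume that the rank $n$ of $M_i$, and the order of
its torsion subgroup, are independent of $i$.

For $(\lambda,\kappa)\in M_i$ and $\beta\in\Phi_L^+$, the number
$(\beta,\lambda)$ only depends on the restriction of $\kappa$ to
$T_L\cap L'$. So the set of those $\beta$ for which it does not vanish
identically on $M_i$ is independent of $i$. Let $\Pi(\lambda)$ be the
product of the corresponding linear forms $(\beta,\lambda)$. On the
first projection of $M_i$, the leading form of $\Delta_0$ is a fixed
positive multiple of $\Pi$.

Choose a bump $\varphi$ at $0$, and let $\psi$ be as in Lemma
\ref{pos}.

\begin{lemma}\label{mass}
(i) The integral
$$
I=\int_{(\lambda,\kappa)\in M_{i,\bR},\ \kappa\in C}
v(\kappa)\,\Pi(\lambda)\,\psi(\lambda),
$$
for the Lebesgue measure normalized by $\overline M_i$, is independent
of $i$.

\noindent
(ii) There exist $c_1,R_1>0$ such that
$\sum_{\lambda\in\Lambda_L,\,|\lambda|\le R}m_i(\lambda)
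\ge c_1R^{n+c}$ for all $i$ and all $R\ge R_1$.
\end{lemma}

\begin{proof}
Since $\varphi$ is $W$-invariant, Lemma \ref{pos} yields
\begin{equation}\label{rad}
\langle F_i,\varphi\rangle_{1,\tau}=|W|\,\tau^N
\sum_{|\lambda|\le R/\tau}m_i(\lambda)\,\Delta_0(\lambda)\,
\bigl(\psi(\tau\lambda)+O(\tau)\bigr).
\end{equation}
By Lemmas \ref{tor} and \ref{neg} (ii), the left-hand side differs
from $\langle F_1,\varphi\rangle_{1,\tau}$ by $O(\tau^{N'})$ for all
$N'$, uniformly in $i$.

The first projection is proper on the domain of integration, because
$m_i(0)$ is finite. So, by Lemma \ref{vol} (i), for each fixed $i$ the
right-hand side of (\ref{rad}) is asymptotic to
$I\,\tau^{N-n-c-\deg\Pi}$, up to a positive factor independent of $i$.
This proves (i). Since $I>0$, and
$\Delta_0(\lambda)=O(\tau^{-\deg\Pi})$ uniformly for the nonzero terms
of (\ref{rad}), it also proves (ii).
\end{proof}

We now choose coordinates in which the domains of integration neither
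collapse nor become unbounded.

\begin{lemma}\label{coo}
After passing to a subsequence, the $\overline M_i$ may be identified
with a fixed lattice $M$, so that the following hold. The first
projection is a fixed map $p:M\to\Lambda_L$. If
$\sigma_i:M\to\overline\Xi$ denotes the second projection, then the
cones $C_i=\sigma_i^{-1}(C)\subseteq M_{\bR}$ contain a fixed cone of
dimension $n$. Finally, there is a constant $c_0$ such that
\begin{equation}\label{prop}
|x|\le c_0\,|p(x)|\quad\text{for all }i\text{ and all }x\in C_i.
\end{equation}
\end{lemma}

\begin{proof}
Let $\Sigma_i(R)$ be the set of those
$x=(\lambda,\kappa)\in\overline M_i$ such that $\kappa\in C$ and
$|\lambda|\le R$. Then $dx$ is a well-defined element of $M_i$, and
$a'(x)=a(d\kappa)$ is at least $1$. By (\ref{mono}),
\begin{equation}\label{sand}
\frac1{|\Xi_{\rm tors}|}\sum_{|\lambda|\le R}m_i(\lambda)
\le\sum_{x\in\Sigma_i(R)}a'(x)\le\sum_{|\lambda|\le dR}m_i(\lambda).
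\end{equation}
For fixed $R$, the right-hand side is bounded independently of $i$.
Hence so are the cardinality of $\Sigma_i(R)$ and the values of $a'$
on that set.

We may assume that for each integer $R$, the rank of $\Sigma_i(R)$ is
constant for large $i$. Let $n'$ be the largest of these constants,
attained at $R_0$. Choose linearly independent elements
$x_1,\ldots,x_{n'}$ of $\Sigma_i(R_0)$, and let $M_i'$ be the
intersection of $\overline M_i$ with their linear span. For any fixed
$R$, we have $\Sigma_i(R)\subseteq M'_i$ for large $i$.

The index of $\sum\bZ x_j$ in $M'_i$ is at most $|\Sigma_i(n'R_0)|$,
and the $x_j$ have bounded projections to $\Lambda_L$. So, using the
$x_j$ as a basis, we may identify all $M'_i$ with a fixed lattice
$M\subset\bR^{n'}$, and their first projections with a fixed map $p$.
The preimage $C_i$ of $C$ in $\bR^{n'}$ contains the positive orthant.

Choose a ball in that orthant, so large that any ball of half its
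radius meets $M$. Choose $R>0$ bounding $|p|$ on this ball. If
$x\in C_i$ and $|p(x)|\le R$, then all points of $M$ in the convex
hull of $x$ and the ball belong to $\Sigma_i(R)$. Their number tends
to infinity with $|x|$. So these $x$ are uniformly bounded, which
proves (\ref{prop}).

It remains to show that $n'=n$. Put $x_0=x_1+\cdots+x_{n'}$. By Lemma
\ref{vol} (ii), $a'(jx_0)$ is a polynomial of degree at most $c$ in
$j\ge1$. Its values at $1,\ldots,c+1$ are bounded independently of
$i$, so that $a'(jx_0)=O(j^c)$ uniformly in $i$. Let $R\ge1$, and let
$i$ be large in terms of $R$. By (\ref{prop}), the set $\Sigma_i(R)$
has $O(R^{n'})$ elements, and there is $j=O(R)$ such that $jx_0-x$
lies in the positive orthant for each such element $x$. Then
$a'(x)\le a'(jx_0)$ by (\ref{mono}). Hence the middle term of
(\ref{sand}) is $O(R^{n'+c})$, with a constant independent of $R$.
Now Lemma \ref{mass} (ii) implies that $n'=n$.
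\end{proof}

\begin{proposition}\label{bnd}
The maps $\sigma_i$ are constant along a subsequence.
\end{proposition}

\begin{proof}
Let $\xi_1,\ldots,\xi_r$ be the primitive integral linear forms on
$\overline\Xi$, non-negative on $C$, that define its facets. They span
the dual space, since $C$ contains no line. As $\sigma_i$ is
surjective, the forms $\xi_{b,i}=\xi_b\circ\sigma_i$ are primitive in
the dual lattice $M^*$, and they define the facets of $C_i$. It
suffices to show that they are bounded.

We may assume that for each $b$, either $\xi_{b,i}$ is constant or its
norm tends to infinity, and that $\xi_{b,i}/|\xi_{b,i}|$ tends to a
limit $\ell_b$. Put
$$
C_{\infty}=\{x\in M_{\bR}~\vert~\ell_b(x)\ge0\text{ for all }b\}.
$$
This cone has dimension $n$, by Lemma \ref{coo}. Each of its interior
points is interior to $C_i$ for large $i$. We may assume that one of
the following cases holds.

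\medskip\noindent
\emph{Case 1: $C_i\subseteq C_{\infty}$ for all $i$.}
Let $v_i$ be the function $v\circ\sigma_i$ on the interior of $C_i$,
extended by zero. Put $f=(\Pi\psi)\circ p$. This function is
non-negative on $C_{\infty}$, and positive at almost every point of
$C_{\infty}$ near the origin.

Fix $i$, and an interior point $x$ of $C_{\infty}$. For large $l$ we
have $\xi_{b,l}(x)\ge\xi_{b,i}(x)$ for all $b$, and hence
$v_l(x)\ge v_i(x)$ by Lemma \ref{vol} (i). So
$v_{\infty}=\liminf v_l$ is at least $v_i$ on the interior of
$C_{\infty}$, for every $i$. In particular, it is positive there. By
Fatou's lemma and Lemma \ref{mass} (i),
$$
\int_{C_{\infty}}v_{\infty}f\le I=\int_{C_i}v_if.
$$
It follows that $C_i=C_{\infty}$. Thus, the primitive forms
$\xi_{b,i}$ take finitely many values, as desired.

\medskip\noindent
\emph{Case 2: $C_i\not\subseteq C_{\infty}$ for all $i$.}
We will construct small positive pairs, contradicting Proposition
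\ref{gap}.

The cone $C_{\infty}^{\vee}$ generated by the $\ell_b$ contains no
line. So we may assume that one of these forms, say $\ell$, spans an
extremal ray of $C_{\infty}^{\vee}$ and takes a negative value on
every $C_i$. Choose $x_*\in M_{\bR}$ such that $\ell(x_*)=0$, and
$\ell_b(x_*)>0$ whenever $\ell_b\ne\ell$. If $\xi_{b,i}$ is constant,
then $\ell_b$ is non-negative on $C_i$, and hence $\ell_b\ne\ell$.

Let $\delta>0$. We claim that there exists $q\in M^*$ which takes a
negative value on $C_i$ for all large $i$, and which satisfies
$$
q=s\ell+q',\qquad s>0,\quad |q'|\le\delta.
$$
If the ray of $\ell$ is rational, then we take $q$ on that ray.
Otherwise, by Dirichlet's approximation theorem, there are lattice
points $s\ell+q'$ with $s$ arbitrarily large and $q'$ arbitrarily
small. We may arrange that $q'(x_*)\le0$. Indeed, if this fails for
one such point, then we subtract it from another one having a much
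larger $s$ and a much smaller $q'$. Now $q(x_*)\le0$, and $q$ is
nonzero and not on the ray of $\ell$. So $q\notin C_{\infty}^{\vee}$.
Thus, $q$ is negative at some interior point of $C_{\infty}$, which
proves the claim.

By (\ref{prop}), the function $\frac12|p(x)|^2+q(x)$ attains its
minimum on $C_i$ at some point $x_i$. For large $i$ that minimum is
negative, so that $y_i=p(x_i)$ is nonzero. The differential at $x_i$
is non-negative on $C_i$ and vanishes at $x_i$. Hence
\begin{equation}\label{kkt}
q(x)+(p(x),y_i)=\sum_b\epsilon_{b,i}\,\xi_{b,i}(x)
\quad(x\in M_{\bR}),
\end{equation}
where $\epsilon_{b,i}\ge0$, and both sides vanish at $x_i$. Put
$\varepsilon_i=\sum_b\epsilon_{b,i}\xi_b$. Since $q$ is integral,
$(y_i,\varepsilon_i)$ is a positive pair for $X_i$.

We estimate this pair as $i\to\infty$, with $q$ fixed. Since $\ell$ is
a limit of forms of norm $1$ which are non-negative on $C_i$, we have
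$\ell(x_i)\ge-o(1)|x_i|$. Thus,
$$
|y_i|^2=-q(x_i)\le(\delta+o(1))\,|x_i|\le(\delta+o(1))\,c_0\,|y_i|,
$$
and $\limsup|y_i|\le c_0\delta$. Next, evaluate (\ref{kkt}) at an
interior point of the fixed cone of Lemma \ref{coo}. This shows that
all $\epsilon_{b,i}|\xi_{b,i}|$ are bounded. So, if $|\xi_{b,i}|$
tends to infinity, then $\epsilon_{b,i}\to0$ and
$\epsilon_{b,i}\xi_{b,i}(x_*)\ge-o(1)$. Finally, evaluating
(\ref{kkt}) at $x_*$ gives
$$
\sum_{\xi_{b,i}\text{ constant}}\epsilon_{b,i}\,\xi_{b,i}(x_*)
\le\delta\,|x_*|+c_0\,\delta\,|p(x_*)|+o(1),
$$
where the $\xi_{b,i}(x_*)$ are positive constants.

Thus, the upper limit of $|y_i|+|\varepsilon_i|$ is at most a fixed
multiple of $\delta$. Letting $\delta$ tend to $0$, and choosing a
large $i$ each time, we contradict Proposition \ref{gap}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{graph}]
By Lemma \ref{coo} and Proposition \ref{bnd}, we may assume that the
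subgroup $\overline M_i\subseteq\Lambda_L\times\overline\Xi$ is
independent of $i$. Then $M_i$ has bounded index in the preimage of
that subgroup in $\Lambda_L\times\Xi$. So we may assume that $M_i$ is
independent of $i$ as well.

The group $M_i$ determines $T_i$ and its action on $A$. Since $k[Z]$
is generated by $A$ as an $L'$-module, $M_i$ determines $L_i=T_iL'$
and its action on $Z$. As $\Gamma$ acts faithfully, the groups
$\widetilde K_i\cap(L\times\Gamma)$ are therefore all equal. So they
equal their limit, an open subgroup of $\widetilde K$. But
$\widetilde K_i$ meets all components of $\widetilde K$. Hence
$\widetilde K_i=\widetilde K$ for all $i$.
\end{proof}

\section{Finiteness results for multiplicity-finite varieties}

We return to an arbitrary algebraically closed field $k$ of
characteristic zero. Theorem \ref{graph} remains valid. Indeed, any
sequence of graphs is defined, together with $G$, $\Gamma$ and $Z$,
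over a countable algebraically closed subfield, which embeds into
$\bC$. Conjugacy, Hilbert functions and rationality of singularities
are not affected by extensions of algebraically closed fields.

\begin{theorem}\label{main}
Up to isomorphism, there are only finitely many multiplicity-finite
affine $G$-varieties with rational singularities, having a given
Hilbert function and a given transversal singularity.
\end{theorem}

\begin{proof}
Let $\cO$ be the given complete local ring, with maximal ideal $\fm$.
For $n\ge2$, let $\cG_n$ be the image of $\Aut(\cO/\fm^N)$ in
$\Aut(\cO/\fm^n)$ for large $N$. These are linear algebraic groups.
The maps $\cG_{n+1}\to\cG_n$ are surjective with unipotent kernels,
and their inverse limit is $\Aut(\cO)$.

Recall that any linear algebraic group has a Levi subgroup, into which
every reductive subgroup is conjugate by an element of the unipotent
radical \cite{Mo56}. Lifting Levi subgroups successively, we obtain a
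reductive group $\Gamma\subseteq\Aut(\cO)$ which maps isomorphically
onto a Levi subgroup of each $\cG_n$. Consider an action of a
reductive group on $\cO$, algebraic on each $\cO/\fm^n$. Conjugating
first in $\cG_2$ and then in the successive kernels, we see that this
action is conjugate to one which factors through $\Gamma$.

Choose a $\Gamma$-stable complement to $\fm^2$ in $\fm$, and let
$R\subseteq\cO$ be the subalgebra that it generates. Then $\Gamma$
acts faithfully on $Z=\Spec(R)$, with a fixed point.

Now let $X=G\times^HZ'$ be one of our varieties. We may identify
$\widehat{\cO}_{Z',z}$ with $\cO$, so that $H$ acts through $\Gamma$.
Each isotypical component of the $H$-module $k[Z']$ is
finite-dimensional, and hence maps isomorphically onto the
corresponding component of $\cO/\fm^n$ for large $n$. It follows that
$k[Z']$ contains every finite-dimensional rational $H$-submodule of
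$\cO$, and hence contains $R$. Since $R$ maps onto every $\cO/\fm^n$,
it also follows that $R=k[Z']$. So $Z$ is a variety with rational
singularities, and $X=G\times^HZ$ for some homomorphism $H\to\Gamma$.
We conclude by Theorem \ref{graph}.
\end{proof}

If $X$ is nonsingular, then its transversal singularity is a power
series ring in at most $\dim X$ variables. Since the Hilbert function
determines $\dim X$ by (\ref{dim}), we obtain

\begin{corollary}\label{smooth}
Let $R$ be a rational $G$-module with finite multiplicities. Up to
isomorphism, there are only finitely many nonsingular affine
$G$-varieties $X$ such that $k[X]\simeq R$ as $G$-modules.
\end{corollary}

We end with three examples concerning the sharpness of these
statements.

\medskip\noindent
{\sl Example 1.} The singularity must be prescribed. Let $G$ be the
multiplicative group. The affine cones over nonsingular cubic surfaces
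have rational singularities and a common Hilbert function, and they
depend on four parameters.

Even toric singularities cannot be left free. For the infinitely many
solutions of $a^2+b^2+c^2=3abc$ in positive integers, the weighted
projective planes $\bP(a^2,b^2,c^2)$ are $\bQ$-Gorenstein
degenerations of $\bP^2$, see \cite{HP10}. So the spectra of their
anticanonical rings all have the Hilbert function
$n\mapsto\binom{3n+2}{2}$, $n\ge0$.

\medskip\noindent
{\sl Example 2.} Theorem \ref{main} fails for normal crossings. Let
$G=\SL(5)$, and let $H$ be generated by $T$ and a cyclic permutation
matrix of order $5$. We may identify $\Lambda$ with $\bZ[\zeta]$,
where $\zeta$ is a primitive fifth root of unity, so that this matrix
acts by multiplication by $\zeta$.

For any unit $u$ of $\bZ[\zeta]$, let $H$ act on $k[z_0,\ldots,z_4]$
by giving $z_j$ the weight $u\zeta^j$ and permuting the variables
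cyclically. Let $Z$ be the hypersurface $z_0z_1z_2z_3z_4=0$. Since $H$
permutes its components transitively, $X_u=G\times^HZ$ is a variety.
Its transversal singularity does not depend on $u$.

The five weights $u\zeta^j$ generate $\Lambda$, and their only
relation is that their sum is zero. So every element of $\Lambda$
occurs exactly once as a weight of $k[Z]$. As $H/T$ acts freely on
$\Lambda-\{0\}$, the $H$-module $k[Z]$ is independent of $u$. Hence
all $X_u$ have the same Hilbert function. On the other hand, $X_u$
determines, up to $W$, the weights of $T$ in the normal space to its
closed orbit. Since $\bZ[\zeta]$ has infinitely many units, there are
infinitely many isomorphism classes.

\medskip\noindent
{\sl Example 3.} The number of varieties in Corollary \ref{smooth} is
not bounded in terms of $G$. Let $G=\GL(2)$, and let $x,y$ be the
standard characters of $T$. For $j\ge1$, let $V_j$ and $V'_j$ be the
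$T$-modules whose coordinate functions have weights
$$
x^{2j},\ y^{2j},\ x^j,\ y^j,\qquad\text{resp.}\qquad
x^{2j},\ y^j,\ y^j,\ x^jy^j.
$$
The character of $k[V_j]$ is symmetric in $x$ and $y$. That of
$k[V'_j]$ is obtained from it by multiplication by
$$
\frac{(1-x^j)(1+y^j)}{1-x^jy^j},
$$
and the average of this fraction over $W$ is $1$. But the Hilbert
function of $G\times^TV$ only depends on the average over $W$ of the
character of $k[V]$. So, for any $N$, the nonsingular varieties
$$
G\times^T\Bigl(V'_j\oplus\bigoplus_{l\le N,\ l\ne j}V_l\Bigr)
\qquad(j=1,\ldots,N)
$$
have the same Hilbert function. They are pairwise non-isomorphic,
since $x^jy^j$ is the only $W$-invariant weight in the conormal space
to the closed orbit.

\end{document}
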